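\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\Borch}{\operatorname{Borch}}
\newcommand{\lead}{\operatorname{lead}}

\begin{document}

\title{Graded rings of integral paramodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find generators for the rings of Siegel paramodular forms of levels $2$,
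$3$ and $4$ with integral Fourier coefficients. This solves a problem of
Gritsenko and Wang. For each of these levels the symmetric forms, taken with
the powers of one character, form a ring isomorphic to the ring of integral
weak Jacobi forms, and the ring of all forms is free of rank two over it. In
level $1$ we obtain a short proof of Igusa's theorem over $\ZZ$. We prove a
similar isomorphism for seven orthogonal groups of signatures
$(2,3),\dots,(2,7)$, and we identify their rings of integral modular forms with
rings of invariants of a Weierstrass equation.
\end{abstract}
\maketitle

\section{Introduction: Jacobi forms as leading coefficients}

Siegel modular forms of genus two are built from Jacobi forms, through the
Fourier--Jacobi expansion, the additive lifting and Borcherds products. The
graded rings of modular forms for the first paramodular groups $\Gamma_t$ are
known over $\CC$ (see \cite{IO97}, \cite{Der02}, \cite{IPY13}, \cite{Aok16}).
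Over $\ZZ$ such rings need many additional generators at the primes $2$ and
$3$, and few of them have been computed. Igusa \cite{Igu79} found $15$
generators for $\Gamma_1=\Sp_4(\ZZ)$. Kikuta \cite{Kik19}, \cite{Kik26} found
$24$ generators for the symmetric Hermitian modular forms over $\QQ(i)$.
Gritsenko and Wang \cite{GW20} proved that the ring $J^{w,\ZZ}_{2*,*}$ of
integral weak Jacobi forms of even weight has $14$ generators. In
\cite[\S 3.3]{GW20} they proposed to determine the integral structure for
$\Gamma_2$ and $\Gamma_3$. Here and below, a form is called \emph{integral} if
all its Fourier coefficients lie in $\ZZ$.

Let $1\le t\le 4$. For a point
$\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)$ of the
Siegel upper half-plane put $q=e^{2\pi i\tau}$, $\zeta=e^{2\pi iz}$ and
$s=e^{2\pi i\omega}$. A paramodular form of level $t$ is \emph{symmetric} if it
does not change when $q^{1/t}$ and $s$ are interchanged. The additive lifting
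provides symmetric forms $\cE_4$, $\cE_6$ extending the Eisenstein series
$E_4$, $E_6$, and two symmetric forms
$$
A=\Lift_1(\eta^{24/t}\phi_{-2,1}),\qquad B=\Lift_1(\eta^{24/t}\phi_{0,1})
$$
with a character $\chi$ of order $t$. Every weak Jacobi form of even weight is
a polynomial $P$ in $E_4$, $E_6$, $\phi_{-2,1}$, $\phi_{0,1}$, and we put
\begin{equation}\label{eq:L}
\cL\bigl(P(E_4,E_6,\phi_{-2,1},\phi_{0,1})\bigr)=P(\cE_4,\cE_6,A,B).
\end{equation}
Unlike the additive and the exponential liftings, $\cL$ is a ring homomorphism.

\smallskip

{\bf Examples.} {\bf 1.} For $t=1$ the forms $A$ and $B$ are Igusa's cusp forms
of weights $10$ and $12$. The images of the $14$ generators of
$J^{w,\ZZ}_{2*,*}$ have weights
$$
4,\ 6,\ 10,\ 12,\ 12,\ 16,\ 18,\ 24,\ 28,\ 30,\ 36,\ 40,\ 42,\ 48.
$$
These are the weights of Igusa's generators of even weight.

{\bf 2.} For $t=2,3,4$ the form $A$ has weight $4,2,1$, respectively. The theta
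quotient $\phi_{0,3}=\vartheta(\tau,2z)^2/\vartheta(\tau,z)^2$ is mapped to
$$
\tfrac1{432}\bigl(B^3-3\cE_4A^2B+2\cE_6A^3\bigr).
$$
We shall see that this paramodular form is integral.

\smallskip

Our main result, Theorem \ref{th:main}, says that $\cL$ identifies the two
integral structures. For $t=2,3,4$ it extends to an isomorphism from
$J^{w,\ZZ}_{*,*}$ onto the ring of integral symmetric forms whose character is
a power of $\chi$. Thus one ring serves for all three levels, and only its
grading changes. One further form $G$ of weight $12$ accounts for all
non-symmetric forms, so that there are $16$ generators in each level. For the
trivial character we get $18$, $31$ and $29$ generators
(Theorem \ref{th:trivial}). We also obtain a sharp criterion for integrality and
for congruences to any modulus (Corollary \ref{cor:sturm}).

In \S\ref{Sec:4} we turn to the lattices $2U\oplus L(-1)$, where $L=A_n$ with
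$n\le5$ or $L=nA_1$ with $n\le3$. Their integral modular forms again form a
ring isomorphic to a ring of integral weak Jacobi forms. It is the ring of
invariants over $\ZZ$ of a Weierstrass cubic together with a function on it
(Theorem \ref{th:orth}). The cases $A_2$ and $2A_1$ are Hermitian modular forms.

The filtration by the first Fourier--Jacobi coefficient is due to Aoki
\cite{Aok00}. It was applied over $\CC$ to levels $t\le4$ in \cite{IPY13} and to
root lattices in \cite{WW20}; see also \cite{Wan21}. The substitution
\eqref{eq:tate} comes from the Tate curve, and Kikuta \cite{Kik19},
\cite{Kik26} uses one of the same kind to verify integrality. For relations
between Jacobi forms of rank one and Weierstrass equations see \cite{Tot00} and
\cite{BM25}. For $t=1$ the generators are Igusa's, and we contribute only the
proof. We do not treat levels $t\ge5$, where $\eta^{24/t}\phi_{0,1}$ is no
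longer a holomorphic Jacobi form, and we do not claim that our sets of
generators are minimal.

\section{The basic Jacobi forms and their liftings}

This section collects the known results that we need, together with two simple
lemmas. The notation for Jacobi forms is that of \cite{EZ85} and \cite{GW20}.
In particular $\zeta^{\pm l}=\zeta^l+\zeta^{-l}$.

\subsection{Integral weak Jacobi forms}\label{Sec:2.1}
The weak Jacobi forms of even weight form the polynomial ring
$\CC[E_4,E_6,\phi_{-2,1},\phi_{0,1}]$. The forms of odd weight are their
multiples by $\phi_{-1,2}=\vartheta(\tau,2z)/\eta^3$, and this remains true for
integral forms. Hence $J^w_{k,m}=0$ for $k<-2m$. We put
$$
\lambda=\zeta-2+\zeta^{-1},\qquad \gamma_m=12/(12,m).
$$
The $q^0$-terms of $\phi_{-2,1}$, $\phi_{0,1}$, $\phi_{-1,2}$ are $\lambda$,
$\lambda+12$, $\zeta-\zeta^{-1}$.

The next theorem is contained in
\cite[Theorems 3.1, 3.5 and Corollary 3.3]{GW20}. Its part concerning weight
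$0$ goes back to \cite{Gri99}.

\begin{theorem}\label{th:GW}
\begin{enumerate}
\item[(a)] The ring $J^{w,\ZZ}_{2*,*}$ is generated by $E_4$, $E_6$,
$\phi_{-2,1}$, $\phi_{0,1}$ and the ten forms defined, with $k=4,6$, by
\begin{gather*}
1728\Delta=E_4^3-E_6^2,\qquad 24\phi_{0,2}=\phi_{0,1}^2-E_4\phi_{-2,1}^2,\\
432\phi_{0,3}=\phi_{0,1}^3-3E_4\phi_{0,1}\phi_{-2,1}^2+2E_6\phi_{-2,1}^3,\\
4\phi_{0,4}=\phi_{0,1}\phi_{0,3}-\phi_{0,2}^2,\\
12F_{4,1}=E_4\phi_{0,1}-E_6\phi_{-2,1},\qquad
12F_{6,1}=E_6\phi_{0,1}-E_4^2\phi_{-2,1},\\
6F_{k,2}=F_{k,1}\phi_{0,1}-E_k\phi_{0,2},\qquad
2F_{k,3}=F_{k,1}\phi_{0,2}-E_k\phi_{0,3}.
\end{gather*}
\item[(b)] For $m\ge0$ and $k\in K=\{0,4,6,8,\dots\}$ there is a form
$F_{k,m}\in J^{w,\ZZ}_{k,m}$ whose $q^0$-term is $1$ if $k\ge4$, and
$(12+m\lambda)/(12,m)$ if $k=0$.
\end{enumerate}
\end{theorem}

We fix such forms $F_{k,m}$, taking $F_{0,m}=\phi_{0,m}$ for $1\le m\le4$. For
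$k=4,6$ we take $F_{k,0}=E_k$, the forms in (a), and
$F_{k,4}=F_{k,1}(\tau,2z)$. For both weights the coefficient of $q\zeta^3$ in
$F_{k,3}$ is $2$, and that of $q\zeta^4$ in $F_{k,4}$ is $1$ (see
\cite[\S 3.2]{GW20}). Note also that $\phi_{-1,2}^2=\phi_{-2,1}\phi_{0,3}$.

\begin{lemma}\label{lem:q0}
For even $k$, the $q^0$-terms of the forms
\begin{equation}\label{eq:basis}
\phi_{-2,1}^iF_{k+2i,m-i},\qquad 0\le i\le m,\quad k+2i\in K,
\end{equation}
are a $\ZZ$-basis of the group of all integral $q^0$-terms of forms in
$J^w_{k,m}$. Multiplication by $\phi_{-1,2}$ gives the same statement in odd
weight. For any $k$ and any $\phi\in J^w_{k,m}$ this has two consequences.
\begin{enumerate}
\item[(a)] If the $q^e$-terms of $\phi$ with $12e\le k+2m$ are integral, then
$\phi$ is integral.
\item[(b)] If $\phi$ is integral and $\phi\equiv0\bmod(N,q^e)$, then
$\phi\equiv\Delta^ef\bmod N$ for some $f\in J^{w,\ZZ}_{k-12e,m}$.
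\end{enumerate}
\end{lemma}

\begin{proof}
A monomial of weight $k$ and index $m$ in $E_4,E_6,\phi_{-2,1},\phi_{0,1}$ has
$q^0$-term $\lambda^i(\lambda+12)^{m-i}$ with $k+2i\in K$. Counting dimensions,
we see that the forms \eqref{eq:basis} give a basis of all $q^0$-terms over
$\CC$. Their $q^0$-terms are the monomials $\lambda^i$ with $k+2i\ge4$, and at
most one primitive polynomial involving only smaller powers of $\lambda$. So
they span a primitive sublattice of $\ZZ[\lambda]$.

To get (a), subtract from $\phi$ an integral form with the same $q^0$-term,
divide by $\Delta$, and repeat until the weight is less than $-2m$. To get (b),
proceed in the same way $e$ times, each time subtracting $N$ times an integral
form.
\end{proof}

\subsection{Paramodular forms}\label{Sec:2.2}
Until the end of \S\ref{Sec:3} we assume that $1\le t\le4$, and we put
$$
k_t=12/t-2\in\{10,4,2,1\}.
$$
The paramodular group is
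$$
\Gamma_t=\Sp_4(\QQ)\cap
\left(\begin{smallmatrix}
\ZZ&t\ZZ&\ZZ&\ZZ\\ \ZZ&\ZZ&\ZZ&t^{-1}\ZZ\\ \ZZ&t\ZZ&\ZZ&\ZZ\\ t\ZZ&t\ZZ&t\ZZ&\ZZ
\end{smallmatrix}\right).
$$
It is normalised by the involution
$V_t:(\tau,z,\omega)\mapsto(t\omega,z,\tau/t)$, and we write $F^*=F\circ V_t$.
The form $F$ is symmetric if $F^*=F$ and \emph{antisymmetric} if $F^*=-F$. The
group $\langle\Gamma_t,V_t\rangle$ is generated by $V_t$ and the parabolic
subgroup preserving the Fourier--Jacobi expansion \cite[Lemma 1.10]{GN98}.
Therefore the character of $\Gamma_t$ attached to a symmetric or antisymmetric
form is determined by any non-zero Fourier--Jacobi coefficient.

Let $\chi$ be the character of order $t$ of the lifting \eqref{eq:lift2} below.
It is invariant under $V_t$, and on $\SL_2(\ZZ)$ it is the character
$\upsilon_\eta^{24/t}$ of $\eta^{24/t}$. A form $F\in M_k(\Gamma_t,\chi^j)$ has
an expansion
\begin{equation}\label{eq:FJ}
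F=\sum_{\substack{n,m\ge0,\ 4nm\ge tl^2\\ n\equiv m\equiv j\bmod t}}
C(n,l,m)\,q^{n/t}\zeta^ls^m=\sum_m\phi_m(\tau,z)s^m
\end{equation}
with $\phi_m\in J_{k,m}(\upsilon_\eta^{24m/t})$. Passing to $F^*$ interchanges
$n$ and $m$. We denote by
$$
\cM_t\subset\bigoplus_{k\in\ZZ}\ \bigoplus_{j\bmod t}M_k(\Gamma_t,\chi^j)
$$
the ring of integral forms, and by $\cM_t^+$ and $\cM_t^-$ its symmetric and
antisymmetric parts. The \emph{order} of $F$ is the least $m$ with $\phi_m\ne0$.
The following lemma is Aoki's observation.

\begin{lemma}\label{lem:aoki}
Let $F\ne0$ be a formal series of Jacobi forms as in \eqref{eq:FJ}, of order
$m$, with $F^*=\pm F$. Then
$$
\lead(F):=\eta^{-24m/t}\phi_m\in J^w_{k-12m/t,\,m}
\qquad\text{and}\qquad m\le k/k_t.
$$
If $F^*=-F$, then $\lead(F)/\Delta$ is also a weak Jacobi form.
\end{lemma}

\begin{proof}
We have $C(n,l,m)=\pm C(m,l,n)=0$ for $n<m$. In the antisymmetric case also
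$C(m,l,m)=0$. The bound for $m$ is the inequality $k-12m/t\ge-2m$.
\end{proof}

The map $\lead$ is multiplicative and takes integral forms to integral forms.

\subsection{The additive and the exponential liftings}\label{Sec:2.3}
We use two cases of the additive lifting (see \cite[Theorem 1.12]{GN98} and
\cite{CG13}). If $\phi=\sum f(n,l)q^n\zeta^l\in J_{k,t}$ with even $k\ge4$, then
\begin{equation}\label{eq:lift1}
-\frac{B_k}{2k}f(0,0)+
\sum_{\substack{n,m\ge0,\ l\in\ZZ\\(n,m)\ne(0,0)}}\ \sum_{r\mid(n,l,m)}
r^{k-1}f\Bigl(\frac{nm}{r^2},\frac lr\Bigr)q^n\zeta^ls^{tm}
\end{equation}
belongs to $M_k(\Gamma_t)$. Here $B_k$ is the Bernoulli number. If
$\phi=\sum_{n>0}f(n,l)q^{n/t}\zeta^l\in J_{k,1}(\upsilon_\eta^{24/t})$ and
$\mu=\pm1$, we put
\begin{equation}\label{eq:lift2}
\Lift_\mu(\phi)=
\sum_{\substack{n,m>0,\ l\in\ZZ\\ n\equiv m\equiv\mu\bmod t}}\
\sum_{r\mid(n,l,m)}\varepsilon(r)r^{k-1}
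f\Bigl(\frac{nm}{r^2},\frac lr\Bigr)q^{n/t}\zeta^ls^m,
\end{equation}
where $\varepsilon(r)=\bigl(\frac{-4}r\bigr)$ for $t=4$ and $\varepsilon(r)=1$
otherwise. Then $\Lift_\mu(\phi)\in M_k(\Gamma_t,\chi^\mu)$. Both liftings are
symmetric.

Now let $\phi=\sum f(n,l)q^n\zeta^l$ be an integral weakly holomorphic Jacobi
form of weight $0$ and index $t$ whose part with $n<0$ is $\delta q^{-1}$. Put
$m_0=\frac14\sum_ll^2f(0,l)$. By \cite[Theorem 2.1]{GN98},
$$
\Borch(\phi)=\eta^{f(0,0)}\prod_{l>0}
\Bigl(\frac{\vartheta(\tau,lz)}{\eta}\Bigr)^{f(0,l)}s^{m_0}
\prod_{m\ge1}\prod_{n,l}(1-q^n\zeta^ls^{tm})^{f(nm,l)}
$$
is a meromorphic form of weight $f(0,0)/2$ for $\Gamma_t$, with a character or a
multiplier system, and $\Borch(\phi)^*=(-1)^\delta\Borch(\phi)$. It is
holomorphic if $f(n,l)\ge0$ whenever $4nt<l^2$.

For a Jacobi form of index $t\le4$, every coefficient with $4nt<l^2$ equals a
coefficient with the same discriminant and $n\le0$, because one can reduce to
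$|l|\le t$. In particular $F_{4,t}$ and $F_{6,t}$ are holomorphic Jacobi forms,
and the following products are holomorphic and integral.

For $t=2,3,4$ let $\Psi$ be the product attached to
$$
\phi_{0,1}^2-20\phi_{0,2},\qquad \phi_{0,1}\phi_{0,2}-14\phi_{0,3},\qquad
\phi_{0,2}^2-8\phi_{0,4},
$$
respectively. The $q^0$-term of this form is $\zeta^{\pm2}+48/t-2$. Let $\Omega$
be the product attached to $\Theta(\tau,zv)/\Delta=q^{-1}+24+O(q)$, where
$\Theta$ is the Jacobi theta series of the Leech lattice and $(v,v)=2t$. Then
\begin{equation}\label{eq:products}
\begin{aligned}
\Psi&\in M_{24/t-1}(\Gamma_t,\chi^2),&\Psi^*&=\Psi,&\lead(\Psi)&=\phi_{-1,2},\\
\Omega&\in M_{12}(\Gamma_t),&\Omega^*&=-\Omega,&\lead(\Omega)&=\Delta.
\end{aligned}
\end{equation}
For $t=1$ the form $q^{-1}+\zeta^{\pm2}+70+O(q)$ of \cite[\S 4]{GW20} gives
Igusa's form $\Delta_{35}$, with $\lead(\Delta_{35})=\Delta\phi_{-1,2}$.

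\section{$\ZZ$-structure of the graded rings of paramodular forms}\label{Sec:3}

\subsection{Tate coordinates for Jacobi forms}\label{Sec:3.1}
We introduce inhomogeneous coordinates $a_4,a_6,c,d$ in the polynomial ring
$\QQ[E_4,E_6,\phi_{-2,1},\phi_{0,1}]$ by
\begin{equation}\label{eq:tate}
\begin{aligned}
E_4&=1-48a_4,&\qquad E_6&=1-72a_4+864a_6,\\
\phi_{-2,1}&=c,&\phi_{0,1}&=c+12d.
\end{aligned}
\end{equation}
They remove all the denominators in Theorem \ref{th:GW}.

\begin{lemma}\label{lem:tate}
We have $J^{w,\ZZ}_{2*,*}\subset\ZZ[a_4,a_6,c,d]$. Moreover, the Fourier
expansions satisfy $\phi_{0,1}\equiv\phi_{-2,1}\bmod12$ and
$F_{4,m}\equiv F_{6,m}\bmod12$ for $m\le4$.
\end{lemma}

\begin{proof}
Substituting \eqref{eq:tate} in Theorem \ref{th:GW} (a), we find
\begin{align*}
\Delta&=a_4^2-a_6+72a_4a_6-64a_4^3-432a_6^2,\\
\phi_{0,2}&=cd+6d^2+2a_4c^2,\\
\phi_{0,3}&=cd^2+4d^3+4a_4c^2d+4a_6c^3,\\
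\phi_{0,4}&=cd^3+3d^4+6a_4c^2d^2+12a_6c^3d+(a_6-a_4^2)c^4,\\
F_{4,1}&=E_4d+(2a_4-72a_6)c,\\
F_{6,1}&=E_6d+(2a_4+72a_6-192a_4^2)c.
\end{align*}
In $\ZZ[a_4,a_6,c,d]$ we thus have $E_k\equiv1$ and $F_{k,1}\equiv d+2a_4c$
modulo $24$, for $k=4,6$. Hence
$$
F_{k,1}\phi_{0,1}\equiv E_k\phi_{0,2}\bmod6,\qquad
F_{k,1}\phi_{0,2}\equiv E_k\phi_{0,3}\bmod2.
$$
So $F_{k,2}$ and $F_{k,3}$ lie in this ring, which proves the inclusion. We also
get $F_{4,m}\equiv F_{6,m}\bmod12$ in this ring for $m=0,1,3$. With
$u=a_4-36a_6$ we have
$$
F_{4,2}-F_{6,2}=4\bigl[(ud+(8a_4^2-6a_6)c)\phi_{0,1}-u\phi_{0,2}\bigr],
$$
and modulo $3$ the bracket is $(a_4d+2a_4^2c)c-a_4(cd+2a_4c^2)=0$.

The Fourier expansions of $c$ and of
$$
a_4=-5\sum\sigma_3(n)q^n,\qquad
a_6=-\tfrac1{12}\sum(5\sigma_3(n)+7\sigma_5(n))q^n
$$
are integral. By the formula for $F_{4,1}$, so is that of $d$. Therefore the
congruences hold for the Fourier expansions. The case $m=4$ follows from the
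case $m=1$.
\end{proof}

\subsection{Tate coordinates for paramodular forms}\label{Sec:3.2}
Let $A$ and $B$ be as in the introduction. They have weights $k_t$ and $k_t+2$.
Let $S_4$ and $S_6$ be the liftings \eqref{eq:lift1} of $F_{4,t}$ and $F_{6,t}$
without their constant terms. We define
\begin{equation}\label{eq:eis}
\cE_4=1+240S_4,\qquad \cE_6=1-504S_6+864D,
\end{equation}
where $D=0$ for $t=1,2$, $D=2A^3$ for $t=3$, and $D=A^3B$ for $t=4$. These are
symmetric forms of weights $4$ and $6$ for $\Gamma_t$. The term $D$ will matter
only for the formula for $\Psi^2$.

The homomorphism \eqref{eq:L} is now defined. For $f\in J^w_{k,m}$ of even
weight,
\begin{equation}\label{eq:leadL}
\cL(f)=\eta^{24m/t}f\,s^m+O(s^{m+t})\in M_{k+12m/t}(\Gamma_t,\chi^m),
\end{equation}
because this holds for the four generators.

\begin{theorem}\label{th:integral}
The Fourier series $\cL(a_4)$, $\cL(a_6)$, $\cL(c)$, $\cL(d)$ have integral
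coefficients. Consequently $\cL(f)$ is integral for every
$f\in J^{w,\ZZ}_{2*,*}$.
\end{theorem}

\begin{proof}
The four series are
\begin{equation}\label{eq:four}
-5S_4,\qquad D-\tfrac1{12}(5S_4+7S_6),\qquad A,\qquad \tfrac1{12}(B-A).
\end{equation}
Lemma \ref{lem:tate} and the congruence $r^3\equiv r^5\bmod12$ give
$S_4\equiv S_6\bmod12$. It remains to show that $B\equiv A\bmod12$.

Let $f(n,l)$ be the coefficients of $\eta^{24/t}\phi_{-2,1}$, indexed as in
\eqref{eq:lift2}. Since $\phi_{0,1}\equiv\phi_{-2,1}\bmod12$, the coefficient
$C(n,l,m)$ of $B-A$ is congruent modulo $12$ to
\begin{equation}\label{eq:diff}
\sum_{r\mid(n,l,m)}\varepsilon(r)\,r^{k_t-1}(r^2-1)\,
f\Bigl(\frac{nm}{r^2},\frac lr\Bigr).
\end{equation}
For $t=1,2$ each term is divisible by $12$.

For $t=3,4$ we use the second lifting
$A'=\Lift_{-1}(\eta^{24/t}\phi_{-2,1})$. It has weight $k_t$ and order at least
$t-1\ge2$. Hence $A'=0$ by Lemma \ref{lem:aoki}.

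Let $t=3$. Modulo $12$, the number $r(r^2-1)$ is $0$ for odd $r$ and $6r'$ for
$r=2r'$. So \eqref{eq:diff} is congruent to $6$ times the coefficient of $A'$ at
$(n/2,l/2,m/2)$.

Let $t=4$. Then $r$ is odd, and modulo $12$ the number $r^2-1$ is $8$ if
$3\mid r$ and $0$ otherwise. So \eqref{eq:diff} is congruent to $-8$ times the
coefficient of $A'$ at $(n/3,l/3,m/3)$.

In both cases \eqref{eq:diff} is divisible by $12$. The last assertion of the
theorem follows from Lemma \ref{lem:tate}.
\end{proof}

\subsection{The graded ring of integral paramodular forms}\label{Sec:3.3}
These four integral series determine the whole integral structure.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(a)] For $1\le t\le4$, the map $\cL$ is an isomorphism from
$J^{w,\ZZ}_{2*,*}$ onto the ring of forms in $\cM_t^+$ which are even in $z$.
\item[(b)] For $t=2,3,4$ we have $\Psi^2=\cL(\phi_{-1,2}^2)$. Putting
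$\cL(\phi_{-1,2})=\Psi$, we obtain a ring isomorphism
$$
\cL:\ J^{w,\ZZ}_{*,*}\ \xrightarrow{\ \sim\ }\ \cM_t^+.
$$
\item[(c)] For $t=2,3,4$ we have $\cM_t^-=\Omega\cM_t^+$. There is an integral
form $G\in M_{12}(\Gamma_t)$ with $G-G^*=\Omega$, and
$$
\cM_t=\cM_t^+\oplus G\,\cM_t^+.
$$
Thus $\cM_t$ is generated over $\ZZ$ by $\Psi$, $G$ and the images of the $14$
forms of Theorem \ref{th:GW} {\rm(a)}.
\item[(d)] {\rm(Igusa)} For $t=1$ we have
$\cM_1=\cL(J^{w,\ZZ}_{2*,*})\oplus\Delta_{35}\,\cL(J^{w,\ZZ}_{2*,*})$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(i)} By \eqref{eq:leadL} the map $\cL$ is injective, and by Theorem
\ref{th:integral} it preserves integrality. Let $F\ne0$ be an integral symmetric
form of weight $k$ which is even in $z$. Then $\lead(F)$ is an integral weak
Jacobi form of even weight. The difference $F-\cL(\lead(F))$ is again integral,
symmetric and even, and it has larger order. Since orders are bounded by
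$k/k_t$, we reach $0$ after finitely many steps. This proves (a).

\textbf{(ii)} Let $t\ge2$ and $H=\Psi^2-\cL(\phi_{-2,1}\phi_{0,3})$. This is a
symmetric form of weight $48/t-2$ and character $\chi^4$, without a term in
$s^4$. Lemma \ref{lem:aoki} gives $H=0$ for $t=2$. For $t=3,4$ it shows that a
non-zero $H$ has order $t+4$, and then $\lead(H)$ is a multiple of
$\phi_{-2,1}^7\phi_{0,1}^{t-3}$. So it suffices to show that the coefficient
$C(t+4,t+4,t+4)$ vanishes for both terms of $H$.

By \eqref{eq:FJ} and \eqref{eq:products}, the monomials of $\Psi$ with
$$
(n,m)=(2,2),\quad(2,t+2),\quad(t+2,2),\quad(t+2,t+2)
$$
have $l\le1$, $3$, $3$, $t+2$, respectively. Hence the coefficient vanishes for
$\Psi^2$.

The other term is $\cL(c^2d^2+4cd^3+4a_4c^3d+4a_6c^4)$. Only the monomials of
the series \eqref{eq:four} with $n,m\le t+1$ can contribute. By \eqref{eq:FJ}
they satisfy $2l\le n+m$, with equality only if $n=l=m$. So we may discard all
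monomials except the powers of $\varrho=q^{1/t}\zeta s$. Then
$$
\cL(c)=O(\varrho),\quad \cL(d)=O(\varrho^{t+1}),\quad
\cL(a_4)=O(\varrho^t),\quad \cL(a_6)=O(\varrho^{2t}).
$$
The last estimate holds because $\varrho^t$ has the same coefficient in $S_4$,
$S_6$ and $D$, namely $2$ for $t=3$ and $1$ for $t=4$. The whole expression is
therefore $O(\varrho^{2t+4})$, and $H=0$.

Thus $\cL$ extends to all weights, with the property \eqref{eq:leadL}. The
argument of step (i) now proves (b).

\textbf{(iii)} Let $F\ne0$ be integral and antisymmetric. By Lemma
\ref{lem:aoki}, $\lead(F)=\Delta f$ with an integral weak form $f$. For $t\ge2$
the difference $F-\Omega\cL(f)$ has larger order, and induction gives
$\cM_t^-=\Omega\cM_t^+$.

For $t=1$ every form of weight $k$ satisfies $F^*=(-1)^kF$ and has parity
$(-1)^k$ in $z$. Even weights are covered by (a). For odd $k$ we have
$f=\phi_{-1,2}f'$ with $f'$ integral, and we subtract $\Delta_{35}\cL(f')$. This
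proves (d).

\textbf{(iv)} Let $t\ge2$, and let $F\in M_{12}(\Gamma_t)$ be integral with
$F^*\equiv F\bmod2$. We claim that $F$ is congruent modulo $2$ to an integral
symmetric form in $M_{12}(\Gamma_t)$. Let $\phi_m$ be the first Fourier--Jacobi
coefficient of $F$ which is not divisible by $2$. The symmetry modulo $2$ gives
$\phi_m\equiv0\bmod(2,q^{m/t})$. By Lemma \ref{lem:q0} (b),
$$
\phi_m\equiv\Delta^{m/t}f\bmod2,\qquad 0\ne f\in J^{w,\ZZ}_{12-12m/t,\,m}.
$$
In particular $m\le12/k_t$. Replacing $F$ by $F-\cL(f)$ increases $m$, so the
claim follows by induction.

Applied to $\Omega$, the claim gives an integral symmetric form
$Y\equiv\Omega\bmod2$. We put $G=\frac12(Y+\Omega)$. For any $F\in\cM_t$, step
(iii) gives $F-F^*=\Omega F_1$ with $F_1\in\cM_t^+$, and then
$F-GF_1\in\cM_t^+$. The sum in (c) is direct because $G^*\ne G$.
\end{proof}

\noindent{\bf Remark.}
Step (iv) is effective. Since all coefficients $C(n,l,n)$ of $\Omega$ vanish, it
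amounts to making a few such coefficients of $Y$ even. Carrying it out, one
finds that one can take
$$
2G=\Omega+\cL(\Delta)\quad(t=2,4),\qquad
2G=\Omega+\cL(\Delta+\phi_{0,1}\phi_{0,2})\quad(t=3).
$$
Indeed, the coefficient of $qs^t$ in $\cL(\Delta)$ is congruent modulo $2$ to
$0$, $\zeta^{\pm2}$, $0$ for $t=2,3,4$. The remaining ambiguity is removed by
$C(6,6,6)$ for $t=3$, and by $C(8,8,8)$, $C(8,7,8)$, $C(12,12,12)$ for $t=4$. We
do not use these formulas below.

\smallskip

The next criterion is the paramodular counterpart of
\cite[Theorem 3.4]{GW20}. Applied to $F/N$, it is a Sturm bound modulo any
integer $N$. For $t=1$ see \cite{KT19}.

\begin{corollary}\label{cor:sturm}
A form $F\in M_k(\Gamma_t,\chi^j)$ is integral as soon as $C(n,l,m)\in\ZZ$ for
all $l$ and all $n,m\le k/k_t$. The forms $\frac12A^e$ show that this bound is
sharp.
\end{corollary}

\begin{proof}
Suppose first that $F^*=\pm F$, and let $m$ be the order of $F$. By Lemma
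\ref{lem:q0} (a), $\lead(F)$ is integral if its $q^e$-terms with
$12e\le k-k_tm$ are integral. These terms involve only the $C(n,l,m)$ with
$$
n\le m+\tfrac t{12}(k-k_tm)\le k/k_t.
$$
Thus $\lead(F)$ is integral. We subtract an integral form as in steps
(i)--(iii) and conclude by induction. This settles the case $t=1$.

For $t\ge2$ and general $F$ it follows that $F-F^*=\Omega F_1$ with
$F_1\in\cM_t^+$. The symmetric case then applies to $F-GF_1$.
\end{proof}

\subsection{Paramodular forms with trivial character}\label{Sec:3.4}
By \eqref{eq:leadL}, the trivial character corresponds to the Jacobi forms whose
index is divisible by $t$. For $k=0,4,6$ and $n\ge0$ we put
$$
X_{k,n}=\phi_{-2,1}^iF_{k,n},\qquad
X'_{k,n}=\phi_{-1,2}\,\phi_{-2,1}^{i'}F_{k,n},
$$
where $0\le i,i'<t$ are chosen so that the indices are divisible by $t$.

\begin{theorem}\label{th:trivial}
For $t=2,3,4$, the ring of integral forms in $\bigoplus_kM_k(\Gamma_t)$ is
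generated over $\ZZ$ by $A^t$, $\cL(\Delta)$, $G$ and the images under $\cL$ of
the forms with the following values of $n$.
$$
\begin{array}{c|c|c|c|c}
t&X_{0,n}&X_{4,n},\ X_{6,n}&X'_{0,n}&X'_{4,n},\ X'_{6,n}\\ \hline
2&1,2,4,6&0,1,2,3,4&0&-\\
3&1,2,3,4,5,6,8,9,12&0,1,2,3,5,6,9&0,1,4&1\\
4&1,2,3,4,8,12&0,1,2,3,4,8&0,1,2,6&1,2
\end{array}
$$
\end{theorem}

\begin{proof}
Let $R$ be the ring generated by $\phi_{-2,1}^t$, $\Delta$ and the forms in the
table. By Theorem \ref{th:main} we have to show that $R$ contains
$J^{w,\ZZ}_{*,m}$ whenever $t\mid m$.

The \emph{lowest term} of a form is the term of least degree in $\lambda$ in its
$q^0$-term, the factor $\zeta-\zeta^{-1}$ being removed in odd weight. Call a
form \emph{reached} if $R$ contains a form with the same weight, index and
lowest term.

It is enough to show that all $X_{k,n}$ and $X'_{k,n}$ are reached. Indeed,
multiplying by powers of $E_4$ and $\phi_{-2,1}^t$, we then reach all the basis
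forms of Lemma \ref{lem:q0} with $t\mid m$. For fixed weight and index their
lowest terms have distinct degrees. So $R$ realises every integral $q^0$-term,
and we finish by dividing by $\Delta$ and using induction on the weight.

We argue by induction on $n$. If $i'\ge t-2$, then
$X'_{k,n}=X'_{0,0}X_{k,n}$. For $t=2$ we also have $X_{0,3}=(X'_{0,0})^2\in R$.
Let $X\ne1$ be any other form $X_{k,n}$ or $X'_{k,n}$ which is not in the table.

Let $Z\in R$ be a form $X_{0,r}$ or $X'_{0,r}$, with $0<r\le n$, in which the
exponents of $\phi_{-2,1}$ and $\phi_{-1,2}$ do not exceed those in $X$. The
product of $Z$ with the appropriate one of $X_{k,n-r}$, $X'_{k,n-r}$ is reached,
and it has the same weight and index as $X$. Its lowest term is that of $X$
multiplied by the integer
$$
\gamma_r\quad(k=4,6),\qquad \gamma_r\gamma_{n-r}/\gamma_n\quad(k=0).
$$
This integer has no prime factors other than $2$ and $3$. It is prime to $3$ if
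$3\mid r$, and it is odd if $4\mid r$. Thus $X$ is reached once we have one $Z$
with $3\mid r$ and one with $4\mid r$. The following choices cover all cases.
$$
\begin{array}{c|l|c|c}
t&X&3\mid r&4\mid r\\ \hline
2&X_{k,n},\ n\text{ odd}&X_{0,3}&X_{0,4}\\
 &X_{k,n},\ n\text{ even}&X_{0,6}&X_{0,4}\\ \hline
3&X_{k,n},\ n\equiv0,\ 1,\ 2\bmod3&X_{0,3}&X_{0,12},\ X_{0,4},\ X_{0,8}\\
 &X'_{k,n},\ n\equiv1\bmod3&X_{0,3}&X'_{0,4}\\ \hline
4&X_{k,n},\ n\equiv0\bmod4&X_{0,12}&X_{0,4}\\
 &X_{k,n},\ n\not\equiv0\bmod4&X_{0,3}&X_{0,4}\\
 &X'_{k,n},\ n\equiv1,\ 2\bmod4&X_{0,3},\ X'_{0,6}&X_{0,4}
\end{array}
$$
This completes the induction.
\end{proof}

For example, the $18$ generators for $\Gamma_2$ have weights
$$
4,\ 6,\ 8,\ 10,\ 11,\ 12,\ 12,\ 12,\ 14,\ 16,\ 16,\ 18,\ 24,\ 26,\ 28,\ 28,\ 30,\ 36.
$$

\section{Integral orthogonal modular forms and Weierstrass equations}\label{Sec:4}

The series $a_4,a_6,c,d$ are the coefficients of the Tate curve
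$y^2+xy=x^3+a_4x+a_6$ and of the function $d-cx$ on it. In this form the method
extends to Jacobi forms of higher rank, and it needs no list of generators.

Let $L$ be one of the following lattices.
$$
\begin{array}{c|c|c|c}
L&h&I&\text{coordinates on }L\otimes\CC\\ \hline
A_n,\ 1\le n\le7&n+1&\{0,2,3,\dots,h\}&z_1+\dots+z_h=0\\
nA_1,\ 2\le n\le4&2n&\{0,2,4,\dots,h\}&z_{n+j}=-z_j
\end{array}
$$
Let $W$ be the Weyl group of $A_n$ or of $B_n$, respectively. Let $\Gamma$ be
generated by $W$ and the discriminant kernel
$\widetilde{\mathrm O}^+(2U\oplus L(-1))$. We write $J^\ZZ(L)$ for the ring of
integral $W$-invariant weak Jacobi forms, and $M^\ZZ(L)$ for the ring of
integral modular forms for $\Gamma$. The rings $J^\QQ(L)$ and $M^\QQ(L)$ are
defined in the same way with rational coefficients. Fourier expansions of forms
for $\Gamma$ lie in $\CC[L^\vee][[q,s]]$ and are symmetric in $q$ and $s$.

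Consider a Weierstrass cubic together with a function on it,
\begin{equation}\label{eq:pair}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad f=\sum_{i\in I}c_i\,e_i(x,y),
\end{equation}
where $e_{2j}=x^j$ and $e_{2j+3}=x^jy$. The polynomial ring
$$
P=\ZZ[a_1,a_2,a_3,a_4,a_6,\ c_i\ (i\in I)]=\bigoplus P_{k,m}
$$
is bigraded: $a_i$ has weight $i$ and index $0$, and $c_i$ has weight $-i$ and
index $1$. The group $\cG$ of substitutions $x\mapsto x+u_2$,
$y\mapsto y+u_1x+u_3$ acts on $P$. The action is homogeneous if $u_j$ is given
weight $j$.

\begin{theorem}\label{th:orth}
\begin{enumerate}
\item[(a)] The ring $J^\ZZ(L)$ is isomorphic to the ring of invariants $P^\cG$.
\item[(b)] The ring $M^\ZZ(L)$ is the ring of invariants for an action of $\cG$
on a polynomial ring over $\ZZ$. The ring $M^\ZZ(L)[\frac16]$ is a polynomial
ring over $\ZZ[\frac16]$ with generators of weights $4$, $6$ and $12-i$,
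$i\in I$.
\item[(c)] If $h\le6$, there is a ring isomorphism
$$
\cL:\ P^\cG=J^\ZZ(L)\ \xrightarrow{\ \sim\ }\ M^\ZZ(L).
$$
It takes a Jacobi form $\phi$ of weight $k$ and index $m$ to a modular form
$\Delta^m\phi\,s^m+O(s^{m+1})$ of weight $k+12m$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(i)} We begin with the rings over $\QQ$. Put $\xi=e^{2\pi iw}$,
$\zeta_j=e^{2\pi iz_j}$, and
$$
\bar x=\frac{\wp(\tau,w)}{(2\pi i)^2},\qquad
\bar y=\frac{\wp'(\tau,w)}{2(2\pi i)^3},\qquad\text{so that}\qquad
\bar y^2=\bar x^3-\frac{E_4}{48}\bar x+\frac{E_6}{864}.
$$
Expand the elliptic function
\begin{equation}\label{eq:f}
\prod_{j=1}^h\frac{\vartheta(\tau,w-z_j)}{\vartheta(\tau,w)}
=\sum_{i\in I}\varphi_i\,e_i(\bar x,\bar y).
\end{equation}
Then $\varphi_i$ is a $W$-invariant weak Jacobi form of weight $-i$ and index
$1$. By Wirthm\"uller's theorem \cite{Wir92}, in the form given by Bertola
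\cite{Ber00}, $J^\QQ(L)$ is the polynomial ring $\QQ[E_4,E_6,\varphi_i]$.

Every class of $L^\vee/L$ contains a vector of norm at most $2$. So a weak form
of index $1$ with constant $q^0$-term is holomorphic. This applies to
$\Delta\varphi_i$. It also applies, for $k=4,6$, to
$$
\sum_{i\in I,\ i\text{ even}}12^{-i/2}F_{k+i,0}\,\varphi_i,
$$
whose $q^0$-term is $1$, as one sees by putting $q=0$ and then $\xi=0$ in
\eqref{eq:f}.

The additive liftings \cite{CG13} of these forms have rational coefficients with
bounded denominators. Up to non-zero constants their first Fourier--Jacobi terms
are $\Delta\varphi_is$, $E_4$ and $E_6$. As in Lemma \ref{lem:aoki}, a form of
weight $k$ and order $m$ begins with $\Delta^m\phi\,s^m$, where $\phi$ is weak,
and $m\le k/(12-h)$. Hence these liftings freely generate $M^\QQ(L)$. This is
the theorem of Wang and Williams \cite{WW20} for our lattices.

\textbf{(ii)} Over $\QQ$, every $\cG$-orbit of pairs \eqref{eq:pair} has a
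unique point with $a_1=a_2=a_3=0$. Matching the remaining coefficients of this
point with $-E_4/48$, $E_6/864$ and $\varphi_i$, we identify
$$
P\otimes\QQ=J^\QQ(L)[a_1,a_2,a_3],\qquad (P\otimes\QQ)^\cG=J^\QQ(L).
$$
The form $\Delta$ becomes the discriminant of the cubic.

The functions $x=\bar x-\frac1{12}$ and $y=\bar y-\frac12x$ satisfy the equation
of the Tate curve \cite[Chapter V]{Sil94}. They lie in $\ZZ[[q]]((1-\xi))$, and
$e_i(x,y)$ begins with $(1-\xi)^{-i}$. By the triple product formula, the left
side of \eqref{eq:f} lies in $\ZZ[L^\vee][[q]]((1-\xi))$. Hence its coefficients
in the basis $e_i(x,y)$ lie in $\ZZ[L^\vee][[q]]$. We have obtained a pair
\eqref{eq:pair} over this ring. Applying to it the generic element of $\cG$, we
get a homomorphism
$$
T:\ P\to\ZZ[L^\vee][[q]][u_1,u_2,u_3].
$$
Over $\QQ$ it is the Fourier expansion on $J^\QQ(L)$, together with
\begin{equation}\label{eq:T}
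T(a_1)=1+2u_1,\quad T(a_2)=3u_2-u_1-u_1^2,\quad T(a_3)=u_2+2u_3.
\end{equation}

\textbf{(iii)} We claim that for every prime $p$ and every $F\in P_{k,m}$,
\begin{equation}\label{eq:principle}
T(F)\equiv0\bmod(p,q^e)\quad\Longrightarrow\quad
F\in pP_{k,m}+\Delta^eP_{k-12e,m}.
\end{equation}
Since $T(\Delta)$ is $q$ times a unit, it suffices to treat $e=1$.

At $q=0$ the Tate curve is the nodal cubic $y^2+xy=x^3$, parametrised by
$x=\xi/(1-\xi)^2$ and $y=\xi^2/(1-\xi)^3$. The function \eqref{eq:f} becomes
$\prod_j(1-\xi/\zeta_j)/(1-\xi)^h$. Over $\overline\FF_p$, a function
$\sum c_ie_i$ with $c_0c_h\ne0$ has a single pole, of order $h$ at $\xi=1$, and
it takes the value $c_0$ at $\xi=0$ and $\xi=\infty$. So it equals
$$
c_0\prod_j(1-\xi/\zeta_j)/(1-\xi)^h\qquad\text{with}\qquad\prod_j\zeta_j=1.
$$
For $L=nA_1$ it is a polynomial in $x$, and its zeros form pairs
$\zeta_j,\zeta_j^{-1}$.

Every nodal Weierstrass cubic over $\overline\FF_p$ arises from $y^2+xy=x^3$ by
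$\cG$ and scaling. Since $F$ is bihomogeneous, it vanishes on a dense subset of
the hypersurface $\Delta=0$. This hypersurface is irreducible, as the cubics
with a given singular point form an affine space. It is reduced because
$T(\Delta)=q+O(q^2)$. Thus $\Delta$ divides $F$ modulo $p$, which proves the
claim.

Taking $e$ large, we see that a bihomogeneous $F\in P\otimes\QQ$ lies in $P$ if
and only if $T(F)$ is integral. This proves (a).

\textbf{(iv)} Extend the Fourier expansion to $M^\QQ(L)[a_1,a_2,a_3]$ by
\eqref{eq:T}, and denote it again by $T$. Let $N_k$ consist of the elements $F$
of weight $k$ for which $T(F)$ is integral. By step (i) this is a lattice of
full rank. Let $\cG$ act through $a_1,a_2,a_3$ alone. It preserves the ring
$N=\bigoplus N_k$, because its group law is defined over $\ZZ$, and
$N^\cG=M^\ZZ(L)$.

By step (iii), each $F\in N_k$ has a Fourier--Jacobi expansion $\sum F_ms^m$
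with $F_m\in P_{k,m}$, and $F\in pN_k$ exactly when all $F_m\in pP$. Let
$N_k(m)$ be the sublattice of elements of order at least $m$. We claim that
\begin{equation}\label{eq:onto}
N_k(m)\to P_{k-12m,m},\qquad F\mapsto F_m/\Delta^m,
\end{equation}
is surjective.

Let $r_m$ be the rank of $P_{k-12m,m}$. It is zero for large $m$. By step (i),
$N_k(m)$ is a primitive sublattice of $N_k$ of rank $\sum_{j\ge m}r_j$. Fix a
prime $p$. Let $V(m)\subset N_k/pN_k$ be the subspace on which
$F_j\equiv0\bmod p$ for $j<m$. For $F\in V(m)$, the symmetry in $q$ and $s$
gives $T(F_m)\equiv0\bmod(p,q^m)$. By \eqref{eq:principle} we get an injection
$$
V(m)/V(m+1)\hookrightarrow P_{k-12m,m}\otimes\FF_p .
$$
Hence $\dim V(m)\le\sum_{j\ge m}r_j$. But $V(m)$ contains $N_k(m)\otimes\FF_p$,
which has exactly this dimension. So the two spaces coincide, and all these
injections are bijective. Therefore \eqref{eq:onto} is surjective modulo every
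prime, and the claim follows.

\textbf{(v)} By \eqref{eq:onto} we can choose elements
$$
\cL(a_4)=a_4+O(s),\qquad \cL(a_6)=a_6+O(s),\qquad
\cL(c_i)=\Delta c_i\,s+O(s^2)
$$
of $N$, of weights $4$, $6$ and $12-i$. Put $\cL(a_j)=a_j$ for $j\le3$. The
resulting homomorphism $\cL:P\to N$ satisfies
$\cL(F)=\Delta^mF\,s^m+O(s^{m+1})$ for $F\in P_{k,m}$. It is therefore
injective, and it is surjective by induction on the order. Thus $N$ is a
polynomial ring over $\ZZ$.

The substitution \eqref{eq:T} is invertible over $\ZZ[\frac16]$, so
$N[\frac16]=M^\ZZ(L)[\frac16][a_1,a_2,a_3]$. Dividing by the ideal
$(a_1,a_2,a_3)$ completes the proof of (b).

\textbf{(vi)} Let $h\le6$. We show that $\cL$ commutes with $\cG$. This is clear
on $a_1,a_2,a_3$. Let $b$ be one of $a_4$, $a_6$, $c_i$, and let $m\in\{0,1\}$ be
its index. Then $\cL(b)$ has weight at most $6(m+1)$. For $g\in\cG$ consider
$$
g\cL(b)-\cL(gb)
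$$
as a polynomial in the coordinates of $g$, with coefficients in $N$.

This polynomial is homogeneous and vanishes at the identity. So its coefficients
have weight less than $6(m+1)$. They have order at least $m+1$, because $\cG$
acts termwise on Fourier--Jacobi expansions and fixes $\Delta$. However, a
non-zero element of order at least $m+1$ has weight at least
$(12-h)(m+1)\ge6(m+1)$. Hence the polynomial is zero. Taking invariants, we
obtain (c).
\end{proof}

\noindent{\bf Remark.}
The isomorphism carries information in both directions. For $L=A_1$ it shows
that Igusa's ring in even weight and the ring of Gritsenko and Wang are the same
ring. For $L=2A_1$, the ring $M^\ZZ(L)$ is the ring of symmetric Hermitian
modular forms studied in \cite{Kik26}. Hence the least number of generators of
the ring of integral $W(B_2)$-invariant weak Jacobi forms is $24$. For $A_6$,
$A_7$ and $4A_1$ the estimate in step (vi) fails, and we do not know whether (c)
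holds.

\end{document}
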